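\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The boundary between type I and type II superconductivity\\ in Ginzburg--Landau films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bulk superconductor is of type II when $\kappa\ge 1/\sqrt2$. For a film in a perpendicular magnetic field, the stray field lowers this threshold. We study the threshold for global minimizers of the full three-dimensional Ginzburg--Landau energy. If the thickness $d$ is at most two coherence lengths, we prove that it is given exactly by
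$2\kappa^2=1-\frac{\sqrt\pi}{d}\bigl(1-e^{d^2/4}\erfc(d/2)\bigr)$.
This determines the critical thickness of every material with $\kappa\le0.49$. The formula is correct within ten percent for all $d$, but it is not exact for thick films, where $\frac12-\kappa^2\sim\pi^2d^{-2}\ln d$. We also find the ground state energy near the threshold, where it is asymptotically attained by a triangular lattice of superconducting droplets. The main tool is a nonlocal inequality of Bogomolny type.
\end{abstract}

\section{Introduction}

This paper is about the way in which a strong perpendicular magnetic field destroys superconductivity in a flat film. We measure lengths in units of the coherence length and fields in units of $H_{c2}$. The film is $\R^2\times(0,d)$, with points $(x,z)$, and the applied field is $He_3$. A state consists of an order parameter $u$ in the film and a vector potential
$$A=HA_0+a,\qquad A_0=\tfrac12(-x_2,x_1,0),$$
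in all of $\R^3$. We write $D=\nabla-iA$, $\rho=|u|^2$ and $h=\nabla\times a$.

To remove edge effects we use periodic states, with an arbitrary lattice of periods $\Lambda\subset\R^2$. Bounded samples are discussed in Section~\ref{sec:min}. Let $Q$ be a cell of $\Lambda$ and $\Omega=Q\times(0,d)$. We require that $a\in H^1_{loc}(\R^3;\R^3)$ be $\Lambda$-periodic with $h\in L^2(Q\times\R)$, and that $u\in H^1_{loc}(\R^2\times[0,d];\mathbb C)$ satisfy
$$u(x+\lambda,z)=c_\lambda e^{iH\lambda\wedge x/2}u(x,z),\qquad\lambda\in\Lambda,$$
with constants $|c_\lambda|=1$. The Ginzburg--Landau energy, measured from the normal state $u=0$, $h=0$, is
\begin{equation}\label{GL}
I(u,A)=\int_\Omega\Bigl(|Du|^2-|u|^2+\frac12|u|^4\Bigr)+\kappa^2\int_{Q\times\R}|h|^2 .
\end{equation}
The ground state energy per unit volume and the critical field are
$$e(\kappa,d,H)=\inf_{\Lambda,u,A}\frac{I(u,A)}{|\Omega|}\le0,\qquad H_*(\kappa,d)=\sup\{H>0:\ e(\kappa,d,H)<0\}.$$
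The normal state is linearly unstable for $H<1$, so $H_*\ge1$. We say that the film is of \emph{type II} if $H_*=1$, and of \emph{type I} if $H_*>1$. Since $I$ increases with $\kappa$, the two types are separated by
$$\kappa_*(d)=\inf\{\kappa>0:\ H_*(\kappa,d)=1\}.$$

In the bulk the threshold is $1/\sqrt2$. The reason is Bogomolny's identity \cite{Bo}, which on each horizontal slice reads
\begin{equation}\label{bog}
\int_Q|D_1u|^2+|D_2u|^2=\int_Q|(D_1+iD_2)u|^2+(H+h_3)\rho .
\end{equation}
It gives
\begin{equation}\label{bulk}
I(u,A)\ge\int_\Omega (H-1)\rho+h_3\rho+\tfrac12\rho^2+\kappa^2h_3^2,
\end{equation}
which is nonnegative if $H\ge1$ and $2\kappa^2\ge1$. This argument discards the field outside the sample, and it is not sharp for a film.

Tinkham \cite{Ti} predicted in 1963 that a sufficiently thin film of any material behaves as a type II superconductor; see also Pearl \cite{Pe}, Maki \cite{Ma}, and the experiments of Dolan \& Silcox \cite{DS}. The closest work to ours is that of Lasher \cite{La} and Callaway \cite{Ca}. They expanded the energy to fourth order near $H=1$, compared families of periodic solutions of the linearized equation, and found a sequence of patterns as $d$ grows. Numerical studies of the crossover include \cite{Br,SG,Co}. Such comparisons can show that a film is of type I. To show that it is of type II one must exclude all patterns, at all amplitudes, and we know of no earlier result of this kind for $\kappa<1/\sqrt2$.

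The rigorous theory has treated the two extremes. Chapman, Du \& Gunzburger \cite{CDG} and Alama, Bronsard \& Galv\~ao-Sousa \cite{ABG} derived two-dimensional limits as $d\to0$ with $\kappa$ fixed. (A flat film of thickness $\eps$ in \cite{ABG} has $d=\kappa\eps$ and $H=h_3^{\rm ex}/\kappa^2$.) In those limits the induced field decouples from $u$, so type I behavior is lost. For thick type I plates, scaling laws for the energy are proved in \cite{CCKO,COS}. We are interested in the transition between these situations, and our results fall into three regimes.

\subsection*{The thin regime}
Define
\begin{equation}\label{q}
q(z)=\int_0^\infty2ke^{-k^2}(1-e^{-kz})\,dk,\qquad \bar q=\frac1d\int_0^dq(z)\,dz,
\end{equation}
and let $\kappa_c(d)>0$ be given by
\begin{equation}\label{kc}
2\kappa_c(d)^2=\bar q=1-\frac{\sqrt\pi}{d}\Bigl(1-e^{d^2/4}\erfc\frac d2\Bigr).
\end{equation}
Our main result, Theorem~\ref{thm:thin}, is that
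$$\boxed{\ \kappa_*(d)=\kappa_c(d)\quad\text{for all }0<d\le2.\ }$$
This is an exact statement about \eqref{GL}, and no limit is taken. For every $d>0$ we also obtain $\kappa_c\le\kappa_*\le\sqrt{6/5}\,\kappa_c$ and $\kappa_*<1/\sqrt2$.

The value $\kappa_c$ is the one at which the quartic term in the energy of a single droplet $u=\sqrt t\,e^{-|x|^2/4}$ changes sign. The bound $\kappa_*\ge\kappa_c$ is therefore a computation in the manner of \cite{La,Ca}. The new point is that no other state has negative energy sooner. To prove it we replace the multiplier $\rho$ of the magnetic field in \eqref{bog} by a smaller function $F$, which solves a nonlocal equation. This produces exactly the term needed to control the stray field (Proposition~\ref{prop:planar}). At quartic order in the lowest Landau level, the positivity behind this is that of Haldane's pseudopotentials \cite{Ha}, and the identity we use is a nonlocal relative of one due to Carlen \cite{Car}.

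\subsection*{The near-critical regime}
Throughout the paper we set
$$\eta=1-\kappa_c^2/\kappa^2,\qquad\delta=1-H .$$
For $d\le2$ and $\kappa\ge\kappa_c$, Theorem~\ref{thm:near} gives
$$-e(\kappa,d,H)\asymp\frac{\delta^2}{\eta^{1/3}+\delta^{1/6}},\qquad0<\delta\le\tfrac12 .$$
Thus the usual quadratic law becomes $\delta^{11/6}$ at the threshold. When $\sqrt\delta\ll\eta\ll1$ we find the sharp constant. It is attained by a triangular lattice of droplets with spacing of order $\eta^{-1/3}$. Similar ``bubble crystals'' were found in rotating dipolar condensates by Cooper, Rezayi \& Simon \cite{CRS}. The lower bound for this constant, and nothing else in the paper, uses the Fourier minorants of the recent preprint \cite{OAI}.

\subsection*{The thick regime}
Formula \eqref{kc} gives $\frac12-\kappa_c^2\sim\sqrt\pi/(2d)$ as $d\to\infty$. Theorem~\ref{thm:thick} shows instead that
$$\frac12-\kappa_*(d)^2\sim\frac{\pi^2\ln d}{d^2}.$$
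Here the threshold is reached by needles which taper toward the faces of the film. Some restriction on $d$ in the main theorem is therefore necessary. We do not claim that $d\le2$ is optimal, and we do not treat metastable states or the oblique fields of \cite{ABG}.

\section{Consequences for minimizers}\label{sec:min}

We first explain what the results say about a given material and a given sample.

\medskip\noindent\textbf{The critical thickness.}
The function $\kappa_c$ is increasing, because $q$ is, and $\kappa_c(2)=0.496\ldots$ For $\kappa\le\kappa_c(2)$ define $d_c$ by $\kappa_c(d_c)=\kappa$. By Theorem~\ref{thm:thin}, \emph{a film of this material, of any thickness $d$, is of type II if and only if $d\le d_c$.} Since $q'(0)=\sqrt\pi/2$, we have $d_c\sim8\kappa^2/\sqrt\pi$ as $\kappa\to0$. In physical units this is $(8/\sqrt\pi)\lambda_L^2/\xi$, where $\lambda_L$ is the penetration depth and $\xi$ the coherence length.

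\medskip\noindent\textbf{The amplitude at the critical field.}
By \eqref{bulk}, a state of negative energy at a field $H>1$ has $\sup\rho\ge4\kappa^2(H-1)$. So in a type I film the amplitude stays away from zero as $H\uparrow H_*$. For $d\le2$ and $\kappa\ge\kappa_c$, Proposition~\ref{prop:lower} at $\kappa_c$ gives $\int\rho^3\le C\delta\int\rho$ whenever $u$ minimizes $I(\cdot,A)$ and the energy is negative. In this sense the amplitude vanishes continuously.

\medskip\noindent\textbf{Bounded samples.}
Consider the sample $R\omega\times(0,d)$, with $\omega$ smooth and bounded. As in \cite{ABG}, integrate the field energy over $\R^3$, and take $a$ in the closure of the smooth, compactly supported, divergence-free fields in the Dirichlet norm. Let $(u,A)$ be a minimizer and $\chi=\min\{1,{\rm dist}(x,\partial (R\omega))\}$. Then $|u|\le1$, and the equation for $u$ gives
$$I(\chi u,A)=I(u,A)+\int|\nabla\chi|^2\rho+\tfrac12(1-\chi^2)^2\rho^2\le I(u,A)+CR .$$
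After approximating $a$ by a compactly supported field, we can repeat $(\chi u,a)$ periodically by magnetic translations. Hence the minimum energy is at least $-CR$ whenever $e=0$. If instead $\kappa<\kappa_c$, the states of Proposition~\ref{prop:upper} can be cut off at a cost $O(R)$. The minimum energy is then at most $-cR^2$, for some $H>1$ and all large $R$.

\section{A nonlocal Bogomolny inequality}\label{sec:bog}

Convolutions are taken in the horizontal variable only. Put $\gamma(y)=e^{-|y|^2/4}$. For a radial $N\in L^1(\R^2)$ and a periodic function $F$, define
$$\alpha_N=\int N(1-\gamma),\qquad \mathcal D_N(F)=\Bigl(\int N\Bigr)\int_QF^2-\int_QF\,(N*F).$$
With $\hat N(k)=\int Ne^{-ik\cdot y}dy$ regarded as a function of $|k|$, Plancherel's formula gives
\begin{equation}\label{planch}
\int N\gamma=\int_0^\infty2ke^{-k^2}\hat N(k)\,dk .
\end{equation}

\subsection{The inequality on a slice}

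\begin{lemma}\label{lem:K}
Let $N\ge0$ be radial and integrable, and set
$$K(y)=K_N(y)=\frac1{2\pi\gamma(y)}\int_{|y'|>|y|}N(y')\gamma(y')\ln\frac{|y'|}{|y|}\,dy'\ \ge0 .$$
Then $K\in W^{1,1}(\R^2)$. The moments $k_0=\int K$ and $k_2=\int|y|^2K$ satisfy $k_0+k_2/4=\alpha_N$, and
\begin{equation}\label{Keq}
\Delta K-\dv(yK)+\Bigl(1+\frac{|y|^2}4\Bigr)K=N-\Bigl(\int N\gamma\Bigr)\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
For radial $\psi$, the radial solution of $\Delta\Psi=\psi$ with $\Psi(0)=0$ is $\Psi(s)=\int_0^s\psi(r)\,r\ln(s/r)\,dr$. By Fubini's theorem,
\begin{equation}\label{fub}
\int\gamma K\psi=\int N\gamma\Psi .
\end{equation}
The choice $\Psi=1/\gamma-1$, $\psi=(1+r^2/4)/\gamma$ gives the identity for the moments. The choice $\Psi=\varphi-\varphi(0)$, with $\varphi$ a radial test function, gives $\Delta(\gamma K)=N\gamma-(\int N\gamma)\delta_0$. Dividing by $\gamma$ we obtain \eqref{Keq}. Finally,
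$$|\nabla K|\le\frac r2K+\frac1{2\pi r\gamma}\int_{|y'|>r}N\gamma,\qquad r=|y|.$$
The last term is integrable because $e^{-s^2/4}\int_0^se^{r^2/4}dr$ is bounded.
\end{proof}

In the next statement $(u,A)$ is a periodic state on $\R^2$ of class $H^1_{loc}$, $D=(D_1,D_2)$, and $B=\partial_1A_2-\partial_2A_1$. No assumption is made on the sign or size of $B$.

\begin{proposition}\label{prop:planar}
Assume $|u|\le1$. Let $N\ge0$ be radial and integrable with $\alpha=\alpha_N<2$, and let $K=K_N$. There is a unique periodic $F$ with $0\le F\le\rho$ such that
\begin{equation}\label{F}
\rho=Fe^{t},\qquad 2\sinh t=K*F,
\end{equation}
and it satisfies
\begin{equation}\label{planar}
2\int_Q\bigl(|Du|^2-\rho\bigr)+\alpha\int_Q\rho^2\ \ge\ 2\int_Q(B-1)F+\mathcal D_N(F)+\frac{3\alpha}4\int_Q\rho F\,(K*F).
\end{equation}
\end{proposition}

\begin{proof}
The map $F\mapsto\rho\exp(-\arsinh(K*F/2))$ preserves $\{0\le F\le\rho\}$ and has Lipschitz constant at most $k_0/2<1$ in $L^\infty$. This gives $F$. Write $U=K*F$, so that $0\le U\le k_0$. Since $K\in W^{1,1}$, the functions $U$ and $t$ are Lipschitz, and $\sqrt F=|u|e^{-t/2}\in H^1$. Set $w=\nabla F/F$ where $F>0$, and $w=0$ elsewhere. Then $\sqrt Fw\in L^2$ and $\nabla F=Fw$ almost everywhere.

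\paragraph{Step 1. A weighted form of \eqref{bog}.}
Let $s=|u|$, and define the real vector $p$ by $(\bar u/s)Du=\nabla s+ip$, with $p=0$ where $s=0$. Then $|Du|^2=|\nabla s|^2+|p|^2$ almost everywhere. With $\nabla^\perp=(-\partial_2,\partial_1)$ we have, in distributions,
$$\curl(sp)=2\,{\rm Im}(\overline{D_1u}\,D_2u)-B\rho=2\nabla^\perp s\cdot p-B\rho .$$
(The first equality is a direct computation for smooth $u,A$, and follows in general by approximation in $H^1_{loc}$.) Testing with $e^{-t}$,
$$\int_QBF=\int_Qe^{-t}\,p\cdot(2\nabla^\perp s-s\nabla^\perp t)\le\int_Q|p|^2+\frac14e^{-2t}|2\nabla s-s\nabla t|^2 .$$
Since $2\nabla s=s(w+\nabla t)$ and $s^2=Fe^t$, this says that
$$\int_Q|Du|^2\ge\int_QBF+\frac14F\bigl(e^t|w+\nabla t|^2-e^{-t}|w|^2\bigr).$$
Therefore $T:=2\int_Q\bigl(|Du|^2-\rho-(B-1)F\bigr)$ satisfies
\begin{equation}\label{T}
T\ge\int_QF\Bigl(\frac12U|w|^2+e^tw\cdot\nabla t+\frac12e^t|\nabla t|^2-2(e^t-1)\Bigr).
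\end{equation}

\paragraph{Step 2. A square which vanishes on Gaussians.}
Let $V=(yK)*F$ and
$$S=\frac14\int_Q\int_{\R^2}K(x-y)F(x)F(y)\,|w(x)-w(y)+x-y|^2\,dy\,dx .$$
Expanding the square and using the symmetry in $x$ and $y$,
$$S=\int_Q\frac12FU|w|^2-\frac12\nabla F\cdot\nabla U+\nabla F\cdot V+\frac14F\,\bigl((|y|^2K)*F\bigr).$$
On the other hand, convolving \eqref{Keq} with $F$ and testing with $F$ gives
$$\alpha\int_QF^2-\mathcal D_N(F)=\int_Q-\nabla F\cdot\nabla U+\nabla F\cdot V+FU+\frac14F\,\bigl((|y|^2K)*F\bigr).$$
We subtract, and use $U=2\sinh t$ and $\nabla U=2\cosh t\,\nabla t$:
$$S-\alpha\int_QF^2+\mathcal D_N(F)=\int_QF\Bigl(\frac12U|w|^2+\cosh t\;w\cdot\nabla t-2\sinh t\Bigr).$$
Comparison with \eqref{T} yields
\begin{equation}\label{T2}
T\ge S-\alpha\int_QF^2+\mathcal D_N(F)+\int_QFE,\qquad E=\sinh t\;w\cdot\nabla t+\frac12e^t|\nabla t|^2-2(\cosh t-1).
\end{equation}

\paragraph{Step 3. The remainder.}
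Define
$$X(x)=\int_{\R^2}K(x-y)F(y)\bigl(w(x)-w(y)+x-y\bigr)dy=Uw-\nabla U+V .$$
Then $\sinh t\;w=\cosh t\,\nabla t+\frac12(X-V)$. Since $t\ge0$ and $2(\cosh t-1)=\sqrt{4+U^2}-2\le U^2/4$,
$$E\ge\frac32|\nabla t|^2+\frac12(X-V)\cdot\nabla t-\frac{U^2}4\ge-\frac{|X-V|^2}{24}-\frac{U^2}4\ge-\frac{|X|^2}8-\frac{|V|^2}{16}-\frac{U^2}4 .$$
The Cauchy--Schwarz inequality gives
$$\int_QF|X|^2\le4\|U\|_\infty S\le8S,\qquad |V|^2\le k_2\,K*F^2,\qquad U^2\le k_0\,K*F^2 .$$
Moreover $\int_QF\,(K*F^2)=\int_QF^2U$ and $k_2/16+k_0/4=\alpha/4$. Hence
$$S+\int_QFE\ge-\frac\alpha4\int_QF^2U\ge-\frac\alpha4\int_Q\rho FU .$$
Insert this in \eqref{T2}. Since $\rho^2-F^2=F^2(e^{2t}-1)=\rho FU$, we arrive at \eqref{planar}.
\end{proof}

\subsection{The stray field}

For $F\in L^2(\Omega)$, let $F_k(z)$ be its coefficients in the orthonormal Fourier basis of $L^2(Q)$, and put
$$W(F)=\sum_k\int_0^d\!\!\int_0^d\frac{|k|}2e^{-|k||z-z'|}F_k(z)\overline{F_k(z')}\,dz\,dz' .$$
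If $F$ is extended by zero and $\ell$ denotes the vertical frequency, $W$ is the quadratic form with symbol $|k|^2/(|k|^2+\ell^2)$. Let
$$P_z(y)=\frac{z}{2\pi(|y|^2+z^2)^{3/2}},\qquad N_z=\frac{P_z+P_{d-z}}{4\kappa^2}.$$
The Poisson kernel has $\hat P_z=e^{-|k|z}$, so $\alpha_{P_z}=q(z)$ by \eqref{planch}.

\begin{lemma}\label{lem:field}
For every admissible $h$ and every real $F\in L^2(\Omega)$,
$$2\int_\Omega h_3F+2\kappa^2\int_{Q\times\R}|h|^2\ \ge\ -\frac{W(F)}{2\kappa^2}\ \ge\ -\int_0^d\mathcal D_{N_z}(F(\cdot,z))\,dz .$$
The second inequality is an equality if $F$ does not depend on $z$.
\end{lemma}

\begin{proof}
Since $\dv h=0$, we have $|\hat h_3|^2\le|\hat h|^2|k|^2/(|k|^2+\ell^2)$. Completing the square gives the first inequality. For the second, use $2|F_k(z)F_k(z')|\le|F_k(z)|^2+|F_k(z')|^2$ and
\begin{equation}\label{mz}
m_z(k):=\int_0^d\frac{|k|}2e^{-|k||z-z'|}dz'=1-\frac12e^{-|k|z}-\frac12e^{-|k|(d-z)} .
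\end{equation}
The symbol of $\mathcal D_{N_z}$ is $m_z/(2\kappa^2)$.
\end{proof}

In proving lower bounds we may assume that $u$ minimizes $I(\cdot,A)$, with $A$ and the constants $c_\lambda$ fixed. Such a minimizer exists by the direct method, and $|u|\le1$ by truncation. Testing its equation with $|u|^4u$ and using $|Du|\ge|\nabla|u||$ gives $5\int|u|^4|\nabla|u||^2\le\int|u|^6$. That is,
\begin{equation}\label{cacc}
\int_\Omega|\nabla G|^2\le\frac95\int_\Omega G^2,\qquad G=\rho^{3/2}.
\end{equation}

Let $M_z\ge0$ be radial kernels, continuous in $z\in(0,d)$ with values in $L^1$, such that $\alpha_z:=\alpha_{M_z}<2$. Apply Proposition~\ref{prop:planar} on almost every slice, with $N=M_z$ and $B=H+h_3$. The resulting $F$ is measurable on $\Omega$, being the limit of the fixed point iterates. By Lemma~\ref{lem:field},
\begin{equation}\label{basic}
\begin{aligned}
2I(u,A)\ge{}&\int_\Omega\Bigl(2\bigl|\partial_z|u|\bigr|^2+2(H-1)F+(1-\alpha_z)\rho^2+\frac34\alpha_z\,\rho F\,(K_{M_z}*F)\Bigr)\\
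&+\int_0^d\mathcal D_{M_z}(F)\,dz-\frac{W(F)}{2\kappa^2}.
\end{aligned}
\end{equation}
All our lower bounds come from \eqref{basic}. The simplest uses the same kernel on every slice.

\begin{corollary}\label{cor:n}
Let $n\ge0$ be radial with $\int n\le1$. If $W(F)\le\int_\Omega\bigl(F^2-F\,(n*F)\bigr)$ for all $\Lambda$ and $F$, then $2\kappa_*^2\le1-\int n\gamma$.
\end{corollary}

\begin{proof}
Let $2\kappa^2\ge1-\int n\gamma$ and $H\ge1$. Take $M_z=n/(2\kappa^2)$, so that $\alpha_z\le1$. Since $F\le\rho$, the second line of \eqref{basic} is at least $-(2\kappa^2)^{-1}(1-\int n)\int_\Omega\rho^2$. Therefore
$$2I\ge\Bigl(1-\frac{1-\int n\gamma}{2\kappa^2}\Bigr)\int_\Omega\rho^2\ge0 .\qedhere$$
\end{proof}

\section{Thin Case}\label{sec:thin}

\begin{theorem}\label{thm:thin}
Let $\kappa_c$ be defined by \eqref{kc}.
\begin{enumerate}
\item[(i)] For every $d>0$, the film is of type I if $\kappa<\kappa_c(d)$, and
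$$\kappa_c(d)^2\le\kappa_*(d)^2\le\tfrac12q(d/2)\le\tfrac65\kappa_c(d)^2 .$$
In particular $\kappa_*(d)<1/\sqrt2$.
\item[(ii)] Let $0<d\le2$, $\kappa\ge\kappa_c(d)$ and $H\ge1$. Then $I(u,A)>0$ for every state other than the normal state. Consequently $\kappa_*(d)=\kappa_c(d)$.
\end{enumerate}
\end{theorem}

\subsection{The lower bound}

With $M_z=N_z$, the second line of \eqref{basic} is nonnegative and $\alpha_z=(1-\eta)\beta(z)$, where
$$\beta(z)=\frac{q(z)+q(d-z)}{2\bar q}$$
has mean one. At $\kappa=\kappa_c$ the coefficient of $\rho^2$ thus has mean zero, but it is negative in the middle of the film. We will absorb it with the vertical derivative and the cubic term. The next two lemmas supply the constants.

\begin{lemma}\label{lem:beta}
For all $d>0$ we have $\frac56q(d/2)\le\bar q\le q(d/2)$ and $\frac12\le\beta\le\frac65$. The function $R(z)=\int_0^z(1-\beta)$ vanishes at $0$ and $d$, and
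$$2R(z)^2\le\frac{d^4}{486\pi}.$$
If $d\le2$, then $\bar q<0.6$.
\end{lemma}

\begin{proof}
The function $q$ is increasing and concave, with $q(0)=0$ and $q''''<0$. Concavity gives $\bar q\le q(d/2)$ and $q(d)\le q(z)+q(d-z)\le2q(d/2)$. The sign of the error in Simpson's rule gives $\bar q\ge\frac16(4q(d/2)+q(d))\ge\frac56q(d/2)$. The bounds on $\beta$ follow. For $d\le2$, Jensen's inequality gives $\bar q\le q(1)\le1-e^{-\sqrt\pi/2}<0.6$.

To estimate $R$, let $\bar m(k)$ be the mean in $z$ of \eqref{mz}. Then
$$\bar q\,\beta(z)=\int_0^\infty2ke^{-k^2}m_z\,dk,\qquad\bar q=\int_0^\infty2ke^{-k^2}\bar m\,dk .$$
With $s=kd/2$ and $y=2z/d-1\in[-1,1]$, we have $m_z=1-e^{-s}\cosh sy$. Hence
$$\bar m=1-e^{-s}\frac{\sinh s}s\ge e^{-s}\sinh s,\qquad\int_0^z(\bar m-m_{z'})\,dz'=\frac{de^{-s}}{2s}(\sinh sy-y\sinh s).$$
Since $|y|(1-y^{2j})\le j|y|(1-y^2)\le2j/(3\sqrt3)$, comparison of power series gives
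$$|\sinh sy-y\sinh s|\le\frac{s\cosh s-\sinh s}{3\sqrt3}\le\frac{s^2\sinh s}{9\sqrt3}.$$
So $|\int_0^z(\bar m-m_{z'})\,dz'|\le d^2k\,\bar m/(36\sqrt3)$. The function $\bar m$ is concave and vanishes at $0$, so $\bar m/k$ decreases. Apply Chebyshev's inequality to $k$ and $\bar m/k$, with the probability measure proportional to $k^2e^{-k^2}dk$, whose mean is $2/\sqrt\pi$. It yields $\int_0^\infty2k^2e^{-k^2}\bar m\,dk\le2\bar q/\sqrt\pi$. Therefore $|R|\le d^2/(18\sqrt{3\pi})$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $M\ge0$ be radial and integrable, and let $G\ge0$ satisfy \eqref{cacc}. Then
$$\int_\Omega G\,(K_M*G)\ge J(M)\int_\Omega G^2,\qquad J(M):=\frac23\int M\gamma\,(1-\gamma^{3/2}).$$
Moreover $J(P_d)\ge0.065\,d/2$ for $0<d\le2$.
\end{lemma}

\begin{proof}
The function $y\mapsto\int_\Omega G(x,z)G(x+y,z)$ is nonnegative, and is at least $\int_\Omega(G^2-\frac12|y\cdot\nabla_xG|^2)$. By \eqref{cacc}, its mean on the circle $|y|=r$ is at least $\psi(r)\int_\Omega G^2$, where $\psi=(1-r^2/2)_+$. By \eqref{fub},
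$$\int K_M\psi\ge\int\gamma K_M\psi=\int M\gamma\Psi .$$
In the variable $\sigma=r^2/4$, the derivative $d\Psi/d\sigma$ equals $1-\sigma$ for $\sigma\le\frac12$ and $1/(4\sigma)$ for $\sigma\ge\frac12$. In both ranges it is at least $e^{-3\sigma/2}$, because $e^{-3/4}<\frac12$ and $8/(3e)<1$. Thus $\Psi\ge\frac23(1-\gamma^{3/2})$, which proves the first claim.

For $d\le2$ we have $P_d\ge\frac d2P_2$. Also $P_2\,dy=\frac12(1+\sigma)^{-3/2}d\sigma$ on radial functions, and $1+\sigma\le2e^{(\sigma-1)/2}$. Hence
$$J(P_2)\ge\frac{e^{3/4}}{6\sqrt2}\int_0^\infty\bigl(e^{-7\sigma/4}-e^{-13\sigma/4}\bigr)d\sigma=\frac{e^{3/4}}{6\sqrt2}\cdot\frac{24}{91}>0.065 .\qedhere$$
\end{proof}

We write $\av\cdot$ for the mean over $\Omega$. Only the case $f=0$ of the following proposition is needed for Theorem~\ref{thm:thin}. The general case is used in Section~\ref{sec:near}.

\begin{proposition}[Lower bound]\label{prop:lower}
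Let $0<d\le2$. There are $c,\eta_0>0$, depending only on $d$, with the following property. Let $|\eta|\le\eta_0$, and let $f$ be a real radial Schwartz function such that
\begin{equation}\label{f}
f\le\frac{P_d}{4\kappa^2},\qquad\hat f\ge0,\qquad f(0)+\hat f(0)\le\eta_0 .
\end{equation}
If $H>0$ and $u$ minimizes $I(\cdot,A)$, there is a function $F$ with $\rho/2\le F\le\rho$ for which
\begin{equation}\label{master}
\frac{2I(u,A)}{|\Omega|}\ge2(H-1)\av F+\hat f(0)\av F^2+\bigl(\eta-4\pi f(0)\bigr)\av{\rho^2}+c\av{\rho^3}.
\end{equation}
\end{proposition}

\begin{proof}
The formula for $P_z$ shows that $P_z+P_{d-z}\ge P_d$. Also $|f|\le f(0)$, since $\hat f\ge0$. Thus
$$M_z:=N_z-f\ \ge\ \underline M:=\Bigl(\frac{(1-\eta_0)P_d}{2\bar q}-\eta_0\Bigr)_+,\qquad \alpha_z=(1-\eta)\beta(z)-\hat f(0)+\int f\gamma .$$
In particular $\alpha_z=\beta(z)+O(\eta_0)<2$, and \eqref{basic} applies. By Lemma~\ref{lem:field}, $\hat f\ge0$ and Jensen's inequality in $z$, its second line is at least
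$$-\int_0^d\mathcal D_f(F)\,dz\ge|\Omega|\,\hat f(0)\bigl(\av F^2-\av{\rho^2}\bigr).$$
The total coefficient of $\rho^2$ is then
$$1-\alpha_z-\hat f(0)\ge\eta-4\pi f(0)+(1-\eta)(1-\beta).$$
For the last term we integrate by parts in $z$ and use Lemma~\ref{lem:beta}:
\begin{equation}\label{loss}
(1-\eta)\int_\Omega(1-\beta)\rho^2=-4(1-\eta)\int_\Omega R\,|u|^3\partial_z|u|\ge-2\int_\Omega\bigl|\partial_z|u|\bigr|^2-\frac{(1+\eta_0)^2d^4}{486\pi}\int_\Omega\rho^3 .
\end{equation}

It remains to estimate the cubic term. Define $\theta_z\in(0,1)$ by $\theta_z^{-1}-\theta_z=\alpha_z$. As $2\sinh t\le k_0\le\alpha_z$ in \eqref{F}, we have $F\ge\theta_z\rho$. The values $\alpha=\frac65$ and $\alpha=\frac12$ correspond to $\theta=0.566\ldots$ and $\theta=0.780\ldots$ So for small $\eta_0$ we have $0.5\le\theta_z\le0.785$, and $\alpha_z\theta_z^2=\theta_z-\theta_z^3\ge0.3$. Now $K_{M_z}\ge K_{\underline M}$, and $\rho(x)^2\rho(y)+\rho(x)\rho(y)^2\ge2G(x)G(y)$ on each slice. Lemma~\ref{lem:cubic} gives
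$$\frac34\int_\Omega\alpha_z\,\rho F\,(K_{M_z}*F)\ge0.225\int_\Omega G\,(K_{\underline M}*G)\ge0.225\,J(\underline M)\int_\Omega\rho^3 .$$
Together with \eqref{loss}, this proves \eqref{master} with $c=0.225J(\underline M)-(1+\eta_0)^2d^4/(486\pi)$. As $\eta_0\to0$, this number tends to
$$\frac{0.225\,J(P_d)}{2\bar q}-\frac{d^4}{486\pi}\ge d\Bigl(\frac{0.225\cdot0.065}{2.4}-\frac8{486\pi}\Bigr)>d\,(0.0060-0.0053).$$
Hence $c>0$ if $\eta_0$ is small.
\end{proof}

\subsection{The upper bound}

Let $\mathcal T$ be the triangular lattice of covolume one, and put
$$Z=\sum_{\lambda\in\mathcal T\setminus\{0\}}|\lambda|^{-3},\qquad b=\frac d{8\pi\kappa^2}.$$

\begin{proposition}[Upper bound]\label{prop:upper}
Fix $d,\kappa_0>0$. Let $\kappa\ge\kappa_0$, $\frac12\le H\le2$ and $t>0$, and let $L$ be large with $HL^2\in4\pi\mathbb N$. Then
\begin{equation}\label{upper}
L^2e\le\Bigl(\frac{2\pi}H+o(1)\Bigr)(H-1)\,t+\frac\pi{2H}\Bigl[\eta+C|H-1|+\Bigl(\frac{4\pi bZ}H+o(1)\Bigr)L^{-3}\Bigr]t^2+Ct^3 .
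\end{equation}
Here $C=C(d,\kappa_0)$, and $o(1)\to0$ as $L\to\infty$, uniformly in $\kappa$, $H$ and $t$.
\end{proposition}

\begin{proof}
Take $\Lambda=L\mathcal T$ and
$$\phi(x)=\sum_{\lambda\in\Lambda}e^{iH\lambda\wedge x/2}e^{-H|x-\lambda|^2/4},\qquad\varrho=|\phi|^2 .$$
Since $HL^2\in4\pi\mathbb N$, $\phi$ has the required periodicity. It is annihilated by $D_1+iD_2$ when $a=0$. Also
\begin{equation}\label{gauss}
\varrho=\sum_{\lambda\in\Lambda}e^{-H|x-\lambda|^2/2}+O(e^{-cL^2})\quad\text{uniformly.}
\end{equation}
Let $a=(2\kappa^2)^{-1}\nabla^\perp(-\Delta)^{-1}(\varrho\,1_{(0,d)})$, where $\Delta$ is the three-dimensional Laplacian. This is the horizontal field with Fourier coefficients
$$a_k(z)=\frac{ik^\perp\varrho_k}{4\kappa^2|k|}\int_0^de^{-|k||z-z'|}dz'\quad(k\ne0),\qquad a_0=0 .$$
It gives equality in both inequalities of Lemma~\ref{lem:field} for $F=\varrho$, and $\int_Q|a(\cdot,z)|^2\le C\int_Q\varrho^2\le C$. By \eqref{bog},
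$$\frac1dI(\sqrt t\,\phi,HA_0+ta)\le(H-1)\,t\int_Q\varrho+\frac{t^2}2\Bigl(\int_Q\varrho^2-\mathcal D_{\bar N}(\varrho)\Bigr)+Ct^3,\qquad\bar N=\frac1d\int_0^dN_z\,dz .$$
The Gaussian $e^{-H|x|^2/2}$ has integral $2\pi/H$ and autocorrelation $(\pi/H)\gamma^H$. So \eqref{gauss} gives $\int_Q\varrho=2\pi/H+o(1)$ and
$$\int_Q\varrho^2-\mathcal D_{\bar N}(\varrho)=\frac\pi H\Bigl[1-\int\bar N(1-\gamma^H)+\sum_{\lambda\ne0}(\bar N*\gamma^H)(\lambda)\Bigr]+O(e^{-cL^2}).$$
As $\alpha_{\bar N}=1-\eta$, the first two terms in the bracket add up to $\eta+O(|H-1|)$. Finally $\bar N(y)\le b|y|^{-3}$. Splitting the convolution at distance $|\lambda|^{1/2}$ from $\lambda$ gives $(\bar N*\gamma^H)(\lambda)\le(4\pi b/H+o(1))|\lambda|^{-3}$. Summing over $\lambda$ proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Taking $t$ small in \eqref{upper} confirms that $e<0$ for $\frac12\le H<1$. If $\eta<0$, take $t=c_1|\eta|$ and $H=1+c_2\eta^2$, with $c_1$ small and $c_2$ much smaller. Then \eqref{upper} is negative for large $L$, so
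\begin{equation}\label{typeI}
H_*\ge1+c_2\eta^2,\qquad c_2=c_2(d,\kappa_0)>0 .
\end{equation}
Hence $\kappa_*\ge\kappa_c$. Since $m_z\le1-e^{-|k|d/2}$, Lemma~\ref{lem:field} shows that $n=P_{d/2}$ is admissible in Corollary~\ref{cor:n}. This gives $2\kappa_*^2\le q(d/2)<1$, and Lemma~\ref{lem:beta} completes (i).

For (ii) it is enough to treat $\kappa=\kappa_c$. Suppose $I(u,A)\le0$, and let $\tilde u$ be any minimizer of $I(\cdot,A)$. Proposition~\ref{prop:lower} with $f=0$ shows that $\tilde u=0$. Then $\kappa^2\int|h|^2=I(0,A)\le I(u,A)\le0$. So $h=0$, and $u$ is itself a minimizer, whence $u=0$.
\end{proof}

\section{Near-critical Case}\label{sec:near}

In this section $0<d\le2$ is fixed, and $\asymp$ denotes bounds from above and below with positive constants depending only on $d$.

\begin{theorem}\label{thm:near}
Let $\eta=1-\kappa_c^2/\kappa^2$ and $\delta=1-H$.
\begin{enumerate}
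\item[(i)] For $\kappa\ge\kappa_c$ and $0<\delta\le\frac12$, we have $-e\asymp\delta^2(\eta+\sqrt\delta)^{-1/3}$.
\item[(ii)] As $\eta\downarrow0$ and $\delta/\eta^2\downarrow0$,
$$e=-\bigl(1+o(1)\bigr)\frac{2\pi}3\Bigl(\frac{4\kappa_c^2}{Zd}\Bigr)^{2/3}\frac{\delta^2}{\eta^{1/3}} .$$
\item[(iii)] As $\kappa\uparrow\kappa_c$, we have $H_*-1\asymp(\kappa_c-\kappa)^2$.
\end{enumerate}
\end{theorem}

The function $f$ in Proposition~\ref{prop:lower} plays the role of the auxiliary function in the linear programming bound of Cohn \& Kumar \cite{CK}. For (ii) we need a sharp one, and we quote the following result.

\begin{theorem}[{\cite[Theorem 1.2]{OAI}}]\label{thm:OAI}
For each $\tau>0$ there is a real radial Schwartz function $g_\tau$ on $\R^2$ with $g_\tau\le e^{-\tau|y|^2}$ and $\hat g_\tau\ge0$. The first inequality is an equality on $\mathcal T\setminus\{0\}$, and the second is an equality at the nonzero points of the reciprocal lattice.
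\end{theorem}

By Poisson summation, $\hat g_\tau(0)-g_\tau(0)=\sum_{\lambda\in\mathcal T\setminus\{0\}}e^{-\tau|\lambda|^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:near} (i)]
Put $\vartheta=\eta+\sqrt\delta<2$. In \eqref{upper}, choose an admissible and sufficiently large $L\asymp\vartheta^{-1/3}$. Then $L^2e\le-c\delta t+C\vartheta t^2+Ct^3$. Take $t=c_1\delta/\vartheta\le c_1\vartheta$ with $c_1$ small. This gives $e\le-c\,\delta^2\vartheta^{-1/3}$.

For the lower bound we may assume $\eta\le\eta_0$, since $e$ is nondecreasing in $\kappa$. Note that
\begin{equation}\label{Pd}
\frac{P_d(y)}{4\kappa^2}=b\,(|y|^2+d^2)^{-3/2}.
\end{equation}
Let $f=bL^{-3}e^{-3|y|^2/(2L^2)}\le b(|y|^2+L^2)^{-3/2}$, with $L=L_1\vartheta^{-1/3}$. If $L_1$ is large, \eqref{f} holds and $4\pi f(0)\le\vartheta$. Hence
$$\bigl(\eta-4\pi f(0)\bigr)\rho^2+c\rho^3\ge-\sqrt\delta\,\rho^2+c\rho^3\ge-\frac{\delta\rho}{4c}\ge-\frac{\delta F}{2c}.$$
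Since $\hat f(0)=2\pi b/(3L)$, the right side of \eqref{master} is at least $-C\delta\av F+\hat f(0)\av F^2\ge-C'\delta^2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} (ii)]
In \eqref{upper} take $L^3=(1+o(1))2\pi bZ/\eta$ and $t=2\delta/(3\eta)$. The bracket equals $(3+o(1))\eta$, and $t^3=o(\delta^2/\eta)$. Thus
$$e\le-\bigl(1+o(1)\bigr)\frac{2\pi}3\frac{\delta^2}{\eta L^2}=-\bigl(1+o(1)\bigr)\frac{2\pi}3(2\pi bZ)^{-2/3}\frac{\delta^2}{\eta^{1/3}} .$$
This is the required upper bound, because $2\pi b=d/(4\kappa^2)$.

For the lower bound, fix $0<Z'<Z$. We have
$$(r^2+\eps^2)^{-3/2}=\frac2{\sqrt\pi}\int_0^\infty\sqrt\tau\,e^{-\tau\eps^2}e^{-\tau r^2}d\tau .$$
Truncate this integral, partition its range, and replace $e^{-\tau r^2}$ on each interval by its value at the right endpoint. For small $\eps>0$ we obtain a finite sum $\sum c_je^{-\tau_jr^2}\le(r^2+\eps^2)^{-3/2}$, with $c_j>0$, whose sum over $\mathcal T\setminus\{0\}$ is at least $Z'$. Then $g=\sum c_jg_{\tau_j}$ satisfies
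$$g\le(|y|^2+\eps^2)^{-3/2},\qquad\hat g\ge0,\qquad\hat g(0)\ge g(0)+Z'\ge3(Z'/2)^{2/3}g(0)^{1/3},$$
the last step being the inequality of arithmetic and geometric means. In particular $g\ne0$, so $g(0)>0$.

Let $f(y)=bL^{-3}g(y/L)$, with $L$ defined by $4\pi f(0)=\eta$. Then $L\to\infty$ as $\eta\to0$. By \eqref{Pd}, condition \eqref{f} holds for small $\eta$. Moreover
$$\hat f(0)=\frac{b\,\hat g(0)}L=b^{2/3}\Bigl(\frac\eta{4\pi}\Bigr)^{1/3}\frac{\hat g(0)}{g(0)^{1/3}}\ge\frac3{4\pi}(2\pi bZ')^{2/3}\eta^{1/3}.$$
Minimizing \eqref{master} in $\av F$ gives $e\ge-\delta^2/(2\hat f(0))$. We conclude by letting $Z'\uparrow Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} (iii)]
One inequality is \eqref{typeI}. For $-\eta_0\le\eta<0$ and $H\ge1$, \eqref{master} with $f=0$ gives $2I\ge\int_\Omega\bigl((H-1)\rho+\eta\rho^2+c\rho^3\bigr)$. This is nonnegative when $H-1\ge\eta^2/(4c)$.
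\end{proof}

\section{Thick Case}\label{sec:thick}

\begin{theorem}\label{thm:thick}
As $d\to\infty$,
$$\kappa_*(d)^2=\frac12-\bigl(\pi^2+o(1)\bigr)\frac{\ln d}{d^2}.$$
In particular $\kappa_*(d)>\kappa_c(d)$ for all large $d$.
\end{theorem}

The theorem follows from the next two propositions.

\subsection{The lower bound on the energy}

\begin{proposition}
For each $\theta\in(0,1)$, we have $\frac12-\kappa_*^2\ge\theta^2\pi^2d^{-2}(\ln d-C_\theta)$ for large $d$.
\end{proposition}

\begin{proof}
Let $p=\theta\pi/d$ and $k_1=p\tan(pd/2)$. The function $\varphi(z)=\cos\bigl(p(z-d/2)\bigr)$ is positive on $[0,d]$, and direct integration gives
$$\int_0^d\frac k2e^{-k|z-z'|}\varphi(z')\,dz'=\frac{k^2}{k^2+p^2}\Bigl[\varphi(z)-\Bigl(1-\frac{k_1}k\Bigr)\cos\frac{pd}2\;e^{-kd/2}\cosh\Bigl(kz-\frac{kd}2\Bigr)\Bigr].$$
By Schur's test, for $k\ge k_1$ this integral operator has norm at most $k^2/(k^2+p^2)$ on $L^2(0,d)$. Its norm is nondecreasing in $k$, as is the symbol $k^2/(k^2+\ell^2)$. So for all $k\ge0$ the norm is at most $1-\hat n(k)$, where
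$$\hat n(k)=\frac{p^2}{k^2+\mu^2},\qquad\mu^2=p^2+k_1^2 .$$
The kernel $n$ is a positive multiple of the Green's function of $-\Delta+\mu^2$ on $\R^2$. Thus $n\ge0$ and $\int n\le1$, and Corollary~\ref{cor:n} applies. Since $\mu d$ depends only on $\theta$, \eqref{planch} gives $\int n\gamma=p^2(2\ln d+O(1))$.
\end{proof}

\subsection{The upper bound on the energy}

We use a needle whose horizontal sections solve the Bogomolny equations. Needles, and the logarithm in their field energy, are familiar from sharp interface models \cite{CCKO,KM}.

\begin{proposition}
Let $\Theta>\pi^2$ and $\kappa^2=\frac12-\Theta d^{-2}\ln d$. Then $H_*>1$ for large $d$.
\end{proposition}

\begin{proof}
For small $t\ge0$ we first solve $\Delta v=\rho_t:=te^{-r^2/2+2v}$, with $v$ radial on $\R^2$ and $v(0)=0$. In integral form,
$$v(r)=t\int_0^rs\ln(r/s)\,e^{-s^2/2+2v(s)}ds .$$
The right side is a smooth function of $(t,v)$ in the space of continuous functions with norm $\sup|v|/(1+r)$. The implicit function theorem gives a solution $v_t$, smooth in $t$, with $v_0=0$. Hence
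$$\rho_t=te^{-r^2/2}+O(t^2e^{-r^2/4}),\qquad\partial_t\rho_t=e^{-r^2/2}+O(te^{-r^2/4}).$$
Since $r\,\partial_rv_t=\int_0^r\rho_t\,s\,ds$, we obtain
$$|\nabla v_t|\le\frac{Ct}{1+r},\qquad|\partial_t\nabla v_t|\le(1+Ct)\min\{r,1/r\},\qquad\int\rho_t^2=\pi t^2(1+O(t)).$$

Choose $0\le\zeta\in C_c^\infty(0,1)$ with $\int((\zeta^2)')^2<\Theta\int\zeta^4$, which is possible because $\Theta>\pi^2$. Put $t(z)=\eps\zeta(z/d)^2$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$$u=\chi(r/d)\sqrt{\rho_{t(z)}},\qquad a=-\chi(r/d)\,\bigl(\nabla^\perp v_{t(z)},0\bigr).$$
Both have compact support in the film. At $H=1$, \eqref{bog} shows that their energy is
$$\int|(D_1+iD_2)u|^2+|\partial_zu|^2+\Bigl(h_3|u|^2+\frac12|u|^4+\kappa^2h_3^2\Bigr)+\kappa^2|\partial_za|^2 .$$
For $r<d$ we have $(D_1+iD_2)u=0$ and $h_3=-\rho_t$, so the expression in parentheses equals $-(\frac12-\kappa^2)\rho_t^2$. For $d<r<2d$, $u$ and its derivatives are exponentially small and $h_3=O(d^{-2})$. There the first three terms contribute $O(1/d)$. Also $\int|\partial_zu|^2=O(1/d)$, and
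$$\int_{\R^2}|\partial_za|^2dx\le t'(z)^2\bigl(2\pi(1+C\eps)\ln d+C\bigr).$$
Since $\kappa^2\le\frac12$, the energy is at most
$$\pi\eps^2\,\frac{\ln d}d\Bigl[(1+C\eps)\int_0^1((\zeta^2)')^2-(1-C\eps)\,\Theta\int_0^1\zeta^4\Bigr]+\frac Cd,$$
with $C$ independent of $d$ and $\eps$. Fix $\eps$ so small that the bracket is negative. The energy is then negative for large $d$, and by continuity it remains negative for some $H>1$. Repeating $(u,a)$ by magnetic translations along a sufficiently sparse lattice with $H|Q|\in4\pi\mathbb N$ gives $e(\kappa,d,H)<0$.
\end{proof}

\end{document}
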